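\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Span}{\operatorname{Span}_{\pm}}

\title{Odd Powers and a Short Proof of the Cubic Almost-Periodicity Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

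\maketitle

\begin{abstract}
Fei, and independently Hosseini, Kelley and Lovett, recently proved that the fourfold sumset of a set of density $\alpha$ in $\bF_2^n$ contains a subspace of codimension $O(\log(2/\alpha)^3)$. We give a short, self-contained proof of Fei's almost-periodicity theorem, which implies this result. The proof covers general distributions and general finite Abelian groups, and its bounds are at least as good as the original ones.

The idea is to raise the difference between a convolution and its translate to an odd power. A variance computation shows that if the difference is large, then part of the spectrum of this power lies in a fixed low-dimensional space. Over $\bF_2^n$, parity rules this out.
\end{abstract}

\tableofcontents

\paragraph{AI statement.} This paper was written by an AI model. Section~\ref{subsec:overview} identifies the ideas that come from earlier work.

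\section{Introduction}

A probability distribution $\mu$ on a finite Abelian group $G$ acts on functions $f:G\to\bC$ by
\[
(T_\mu f)(x):=\bE_{y\sim\mu}\,f(x-y).
\]
We are interested in the translations that hardly change the output of this operator.

\begin{question}\label{ques:main}
Suppose that $\mu$ is not too concentrated. How large a subspace, or Bohr set, can we find whose elements are almost-periods of $T_\mu f$ for every $f$ that is not too concentrated either?
\end{question}

\begin{notation}
Norms $\|f\|_p$ and convolutions are taken with respect to the uniform probability measure. We write $h_\mu(x)=|G|\,\mu(\{x\})$ for the density of $\mu$, and $(\tau_af)(x)=f(x-a)$ for translation. A nonempty set in the subscript of $T$ or $h$ stands for the uniform distribution on that set. Note that $T_\mu$ commutes with translations and does not increase any $L^p$-norm.
\end{notation}

\begin{notation}
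The Fourier coefficient of $f$ at a character $\chi\in\widehat G$ is $\widehat f(\chi)=\bE_{x\in G}f(x)\overline{\chi(x)}$. For $\Lambda\subseteq\widehat G$ and $\rho>0$, put
\begin{align*}
B(\Lambda,\rho)&:=\{x\in G: |\chi(x)-1|\leq\rho\text{ for all }\chi\in\Lambda\},\\
\Span(\Lambda)&:=\Big\{\prod\nolimits_{\chi\in\Lambda}\chi^{e_\chi}: e_\chi\in\{-1,0,1\}\Big\}.
\end{align*}
\end{notation}

Building on the sampling method of Croot and Sisask~\cite{CS10}, Sanders~\cite{San12} obtained the first polylogarithmic bounds for problems of this kind; see also~\cite{CLS13,SS16}. Fei~\cite[Theorem 1.8]{Fei26} recently saved a logarithm and answered Question~\ref{ques:main} in the following form. Our purpose is to give a simpler proof.

\begin{theorem}\label{thm:F2}
Let $K_1,K_2\geq1$ and $\varepsilon\in(0,1)$. For every distribution $\mu$ on $\bF_2^n$ with $\|h_\mu\|_2\leq2^{K_1}$, there is a subspace $V$ of codimension at most $2^{14}\varepsilon^{-2}K_1K_2^2$ such that
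\[
\|T_\mu f-T_V(T_\mu f)\|_1\leq\varepsilon\|f\|_1
\]
for all $f:\bF_2^n\to\bC$ with $\|f\|_2\leq2^{K_2}\|f\|_1$.
\end{theorem}

One further elementary inequality extends the proof to all groups.

\begin{theorem}\label{thm:general}
Let $K_1,K_2\geq1$ and $\varepsilon\in(0,1)$. For every distribution $\mu$ on a finite Abelian group $G$ with $\|h_\mu\|_2\leq2^{K_1}$, there is a Bohr set $B(\Lambda,\rho)$ with
\[
|\Lambda|\leq2^{22}\varepsilon^{-2}K_1K_2^2
\qquad\text{and}\qquad
\rho=\frac{\varepsilon}{50\max\{1,|\Lambda|\}}
\]
such that $\|T_\mu f-\tau_aT_\mu f\|_1\leq\varepsilon\|f\|_1$ for all $a\in B(\Lambda,\rho)$ and all $f:G\to\bC$ with $\|f\|_2\leq2^{K_2}\|f\|_1$.
\end{theorem}

This is~\cite[Lemma 2.17]{Fei26}, except that the factor $K_2+\log_2(8/\varepsilon)$ in the rank bound there has become $K_2$.

\subsection{Technical Overview}\label{subsec:overview}

Take $G=\bF_2^n$. By duality, it is enough to find a subspace $V$ such that
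\[
F=T_\mu g-\tau_aT_\mu g
\]
is small in $L^{2r}$ whenever $a\in V$ and $g$ is bounded. Here $r$ is an odd integer of order $K_2$. The proof consists of three observations about the function $F^r$.
\begin{enumerate}
\item A product of $r$ independent sample means is an unbiased estimator of $F(x)^r$. If $\|F\|_{2r}$ is large, then $m=O_\varepsilon(r^2)$ samples in total make the $L^2$-norm of the estimator less than $2\|F^r\|_2$.
\item There is a subspace $V$ of codimension $O(mK_1)$, depending only on $\mu$ and $m$, such that every function with such an estimator has a nonzero Fourier coefficient in $V^\perp$.
\item For $a\in V$ we have $F(x+a)=-F(x)$. Since $r$ is odd, $F^r$ also changes sign, so it has no nonzero Fourier coefficient in $V^\perp$.
\end{enumerate}
Hence $\|F\|_{2r}$ cannot be large.

Two proofs of the cubic bound precede this one. Fei~\cite{Fei26} takes a high convolution power of a distribution of almost-periods. The error is controlled by a forward and a backward martingale and an $L^q$ martingale inequality, and the Bohr radius by a Bernstein inequality. None of these steps is needed here.

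Hosseini, Kelley and Lovett~\cite[Theorem 2]{HKL26} treat $h_A*h_A$ for a set $A$ of density $\alpha$, with codimension $O(\varepsilon^{-4}\log(2/\alpha)^3)$. They solve a variational problem to replace one copy of $h_A$ by a density proportional to $\exp(\lambda T_Ag)$. They then find almost-periods of that density by combining Hoeffding's lemma, a pigeonhole argument on good samples, and Chang's lemma. Our argument needs no replacement density, concentration inequality or selection of samples. Its subspace does not depend on $f$, and the dependence on $\varepsilon$ is quadratic.

Several ingredients are borrowed. Sampling is due to Croot and Sisask~\cite{CS10}, and its combination with Chang's lemma~\cite{Cha02} to Sanders~\cite{San12}. From~\cite{Fei26} we take the final duality step and the idea of keeping the whole law of the samples. In fact, the numbers $\sigma_\chi^2$ in Section~\ref{subsec:Fourier} are the Fourier coefficients of Fei's distribution of almost-periods. Applying an $L^2$ argument to a nonlinear function of a convolution, so that no iteration is required, is an idea that already appears in~\cite{HKL26}. Signed powers are the standard means of passing from an $L^2$ spectral gap to an $L^q$ one, as in Matou\v{s}ek's extrapolation lemma~\cite{Mat97}. Our rank estimate adapts the usual Riesz product proof of Chang's lemma; compare~\cite{IMR14,Lee17}. The contribution of this paper is to combine these ideas through the product estimator and the parity argument.

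\subsection{Applications to Additive Combinatorics}

Theorem~\ref{thm:general} yields both of the sumset results in~\cite{Fei26}, which we state together.

\begin{corollary}\label{cor:sumsets}
Let $A\subseteq G$ have density $\alpha>0$, let $L=\log_2(2/\alpha)$, and let $\varepsilon\in(0,1)$. There are a Bohr set $B=B(\Lambda,\rho)$ and a point $x\in2A$ such that
\[
B\subseteq2A-2A
\qquad\text{and}\qquad
|2A\cap(x+B)|\geq(1-\varepsilon)|B|,
\]
where $|\Lambda|=O(\varepsilon^{-2}L^3)$, $\rho=\Omega(\varepsilon^3L^{-3})$ and $|B|\geq\exp(-O_\varepsilon(L^3\log(2L)))\,|G|$. When $G=\bF_2^n$, the set $B$ is a subspace of codimension at most $|\Lambda|$.
\end{corollary}

Taking $\varepsilon=1/2$ gives the cubic Bogolyubov--Ruzsa lemma. For longer sumsets in $\bF_2^n$, codimension $O(L^2)$ is known: see~\cite{HKL26} for $8A$ and~\cite{PRS26} for $12A$. We do not address those results.

\section{Almost-Periodicity}\label{sec:AP}

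This section proves almost-periodicity in $L^q$. A reader who wants only Theorem~\ref{thm:F2} can skip Section~\ref{subsec:Bohr}.

Fix a distribution $\mu$ on $G$ with $\|h_\mu\|_2\leq2^K$, a number $\delta\in(0,1)$, and an odd positive integer $r$. Set
\[
q=2r,\qquad \ell=\lceil3r/\delta^2\rceil,\qquad m=r\ell\leq q^2/\delta^2,
\]
and write $\Delta_ag:=T_\mu g-\tau_aT_\mu g$.

\subsection{Empirical Approximation}

Let $X$ be uniform on $G$, let $Y_1,\dots,Y_m$ have law $\mu$, and take all of these to be independent. Put
\[
Z:=(X-Y_1,\dots,X-Y_m).
\]

\begin{definition}
An \emph{estimator} for $\varphi:G\to\bR$ is a function $\Psi:G^m\to\bR$ such that $\bE[\Psi(Z)\mid X]=\varphi(X)$.
\end{definition}

\begin{lemma}\label{lem:estimator}
Let $g:G\to\bR$ and $a\in G$, and suppose that $F=\Delta_ag$ satisfies $\|F\|_q>\delta\|g\|_q$. Then $F^r$ has an estimator $\Psi$ with $\bE\,\Psi(Z)^2<4\|F^r\|_2^2$.
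\end{lemma}

\begin{proof}
Let $u=g-\tau_ag$, so that $F=T_\mu u$ and $\|u\|_q\leq2\|F\|_q/\delta$. Divide $\{1,\dots,m\}$ into blocks $I_1,\dots,I_r$ of size $\ell$, and define
\[
\Psi(z):=\prod_{j=1}^r\Big(\frac1\ell\sum_{i\in I_j}u(z_i)\Big).
\]
Given $X=x$, the $r$ factors of $\Psi(Z)$ are independent, and each has mean $F(x)$ and variance at most $T_\mu(u^2)(x)/\ell$. So $\Psi$ is an estimator for $F^r$, and the triangle inequality in $L^r$ gives
\[
\bE\,\Psi(Z)^2
\leq\Big\|F^2+\frac{T_\mu(u^2)}{\ell}\Big\|_r^r
\leq\Big(\|F\|_q^2+\frac{\|u\|_q^2}{\ell}\Big)^r
\leq\Big(1+\frac4{3r}\Big)^r\|F\|_q^q.
\]
Finally, $(1+\frac{4}{3r})^r\leq e^{4/3}<4$ and $\|F\|_q^q=\|F^r\|_2^2>0$.
\end{proof}

\subsection{The Spectrum of an Estimated Function}\label{subsec:Fourier}

The next lemma is a version of Chang's lemma for $m$ samples.

\begin{lemma}\label{lem:spectrum}
For each $\eta\in(0,1)$ there is a set $\Lambda\subseteq\widehat G$ with $|\Lambda|\leq6\eta^{-2}mK$ such that, whenever $\Psi$ is an estimator for a function $\varphi$,
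\begin{equation}\label{eq:spectrum}
\sum_{\chi\notin\Span(\Lambda)}|\widehat\varphi(\chi)|^2\leq\eta^2\,\bE\,\Psi(Z)^2.
\end{equation}
\end{lemma}

\begin{proof}
For $\chi\in\widehat G$, put
\[
\theta_\chi(z):=\bE[\chi(X)\mid Z=z]
\qquad\text{and}\qquad
\sigma_\chi^2:=\bE\,|\theta_\chi(Z)|^2,
\]
with $\theta_\chi=0$ off the support of $Z$. Let $\Lambda$ be a maximal dissociated subset of $\{\chi:\sigma_\chi>\eta\}$. Here \emph{dissociated} means that a product $\prod_{\chi\in\Lambda}\chi^{e_\chi}$ with $e_\chi\in\{-1,0,1\}$ is trivial only when every $e_\chi$ is zero. By maximality, $\sigma_\chi\leq\eta$ for all $\chi\notin\Span(\Lambda)$.

\paragraph{Step 1: the Fourier estimate.}
Adding $t\in G$ to $X$ and to every coordinate of $Z$ preserves their joint law. Hence $\theta_\chi(z+(t,\dots,t))=\chi(t)\theta_\chi(z)$. It follows that $\bE[\theta_\chi(Z)\overline{\theta_\xi(Z)}]$ is unchanged on multiplication by $\chi(t)\overline{\xi(t)}$, and so it vanishes for $\chi\neq\xi$. Thus the variables $\theta_\chi(Z)$ are orthogonal, with norms $\sigma_\chi$. Since
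\[
\widehat\varphi(\chi)=\bE\big[\Psi(Z)\overline{\chi(X)}\big]=\bE\big[\Psi(Z)\overline{\theta_\chi(Z)}\big],
\]
Bessel's inequality gives~\eqref{eq:spectrum}.

\paragraph{Step 2: the size of $\Lambda$.}
Consider the Riesz product
\[
R(x,z):=\prod_{\chi\in\Lambda}\big(1+v_\chi(x,z)\big),
\qquad
v_\chi(x,z):=\tfrac12\operatorname{Re}\big(\chi(x)\overline{\theta_\chi(z)}\big)\in[-\tfrac12,\tfrac12].
\]
Expanding the product and using dissociativity shows that $\bE_{x\in G}R(x,z)=1$ for every $z$. The pair $(X,Z)$ has density $w(x,z)=\prod_ih_\mu(x-z_i)$ on $G^{m+1}$, so by Cauchy--Schwarz,
\[
\bE\sqrt{R(X,Z)}\leq\|w\|_2\,\|R\|_1^{1/2}=\|h_\mu\|_2^m\leq2^{mK}.
\]
Jensen's inequality now gives $\bE\ln R(X,Z)\leq2mK\ln2$.

In the other direction, $v_\chi(X,Z)$ has mean $\sigma_\chi^2/2$ and second moment at most $\sigma_\chi^2/4$. As $\ln(1+v)\geq v-v^2$ for $|v|\leq1/2$, we get
\[
\bE\ln R(X,Z)\geq\sum_{\chi\in\Lambda}\frac{\sigma_\chi^2}{4}\geq\frac{\eta^2|\Lambda|}{4}.
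\]
The two bounds give the result, because $8\ln2<6$.
\end{proof}

\subsection{A Subspace of Almost-Periods}

\begin{proposition}\label{prop:F2}
If $G=\bF_2^n$, then there is a subspace $V$ of codimension at most $24Kq^2/\delta^2$ such that $\|\Delta_ag\|_q\leq\delta\|g\|_q$ for all $a\in V$ and all $g:G\to\bR$.
\end{proposition}

\begin{proof}
Take $\Lambda$ from Lemma~\ref{lem:spectrum} with $\eta=1/2$, and let $V$ be the common kernel of its characters. Suppose that $a\in V$ and that $F=\Delta_ag$ has $\|F\|_q>\delta\|g\|_q$.

Since $2a=0$, we have $\tau_aF=-F$. Since $r$ is odd, the function $\varphi=F^r$ also satisfies $\tau_a\varphi=-\varphi$. Therefore $\widehat\varphi(\chi)=0$ whenever $\chi(a)=1$, and in particular throughout $\Span(\Lambda)$. With $\Psi$ from Lemma~\ref{lem:estimator}, Parseval's identity and~\eqref{eq:spectrum} give
\[
\|\varphi\|_2^2\leq\tfrac14\,\bE\,\Psi(Z)^2<\|\varphi\|_2^2,
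\]
a contradiction.
\end{proof}

\subsection{A Bohr Set of Almost-Periods}\label{subsec:Bohr}

In a general group, $F=\Delta_ag$ need not change sign under $\tau_a$. However, its sums along progressions of step $a$ telescope, so $F$ cannot be both large and nearly constant along them. To pass from $F^r$ back to $F$, we use the inequality
\begin{equation}\label{eq:power}
|s|^{r-1}|s-t|\leq2|s^r-t^r|\qquad(s,t\in\bR).
\end{equation}
For $st\geq0$, this follows by factoring $s^r-t^r$. For $st<0$, the quantity $2\max\{|s|,|t|\}^r$ lies between the two sides, because $r$ is odd.

\begin{proposition}\label{prop:general}
There is a set $\Lambda\subseteq\widehat G$ with $|\Lambda|\leq6144Kq^2/\delta^2$ such that $\|\Delta_ag\|_q\leq\delta\|g\|_q$ for all $a\in B\big(\Lambda,\delta/(16\max\{1,|\Lambda|\})\big)$ and all $g:G\to\bR$.
\end{proposition}

\begin{proof}
Take $\Lambda$ from Lemma~\ref{lem:spectrum} with $\eta=1/32$. Suppose that $a$ lies in the stated Bohr set and that $F=\Delta_ag$ has $\|F\|_q>\delta\|g\|_q$. By Lemmas~\ref{lem:estimator} and~\ref{lem:spectrum}, the part of $\varphi=F^r$ with frequencies outside $\Span(\Lambda)$ has $L^2$-norm at most $\|\varphi\|_2/16$. For $\chi\in\Span(\Lambda)$ and integers $j\geq0$, we have $|\chi(ja)-1|\leq j\delta/16$. Parseval's identity therefore gives
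\[
\|\varphi-\tau_{ja}\varphi\|_2\leq\Big(\frac{j\delta}{16}+\frac18\Big)\|\varphi\|_2.
\]
By~\eqref{eq:power} and Cauchy--Schwarz,
\[
\bE\big[F^{q-1}(F-\tau_{ja}F)\big]
\leq2\|\varphi\|_2\,\|\varphi-\tau_{ja}\varphi\|_2
\leq\Big(\frac{j\delta}{8}+\frac14\Big)\|F\|_q^q.
\]
Average this over $0\leq j<N$, where $N=\lceil4/\delta\rceil$. The mean value of $j$ is at most $2/\delta$. Writing $S=\frac1N\sum_{j=0}^{N-1}\tau_{ja}F$ and applying H\"older's inequality, we obtain
\[
\tfrac12\|F\|_q^q\leq\bE\big[F^{q-1}S\big]\leq\|F\|_q^{q-1}\|S\|_q.
\]
But $S$ telescopes to $(T_\mu g-\tau_{Na}T_\mu g)/N$. Hence $\|F\|_q\leq2\|S\|_q\leq4\|g\|_q/N\leq\delta\|g\|_q$, a contradiction.
\end{proof}

\section{Applications}

It remains to dualize. Given $K_1,K_2\geq1$ and $\varepsilon\in(0,1)$, we use Section~\ref{sec:AP} with $K=K_1$, with $\delta=\varepsilon/3$, and with $r$ the least odd integer that is at least $2K_2$. Then $4K_2\leq q\leq8K_2$, and so
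\begin{equation}\label{eq:parameters}
Kq^2/\delta^2\leq576\,\varepsilon^{-2}K_1K_2^2.
\end{equation}

\begin{lemma}\label{lem:duality}
Suppose that $\|\Delta_ag\|_q\leq\delta\|g\|_q$ for all real $g$. Then $\|\Delta_af\|_1\leq\varepsilon\|f\|_1$ for all $f:G\to\bC$ with $\|f\|_2\leq2^{K_2}\|f\|_1$.
\end{lemma}

\begin{proof}
Let $p=q/(q-1)$. For a real function $u$, let $g(x)$ be the sign of $(\Delta_au)(-x)$. Since $\Delta_a$ is a convolution operator,
\[
\|\Delta_au\|_1=\big((\Delta_au)*g\big)(0)=\big(u*(\Delta_ag)\big)(0)\leq\|u\|_p\|\Delta_ag\|_q\leq\delta\|u\|_p.
\]
Apply this to the real and imaginary parts of $f$, and then use H\"older's inequality:
\[
\|\Delta_af\|_1\leq2\delta\|f\|_p\leq2\delta\|f\|_1^{1-2/q}\|f\|_2^{2/q}\leq2\sqrt2\,\delta\|f\|_1\leq\varepsilon\|f\|_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F2}]
Take $V$ from Proposition~\ref{prop:F2}. Its codimension is as claimed, by~\eqref{eq:parameters} and $24\cdot576<2^{14}$. The function $T_\mu f-T_V(T_\mu f)$ is the average of $\Delta_af$ over $a\in V$, so Lemma~\ref{lem:duality} completes the proof.
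\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Combine Proposition~\ref{prop:general} with Lemma~\ref{lem:duality}. The rank is as claimed, by~\eqref{eq:parameters} and $6144\cdot576<2^{22}$. The radius is admissible because $\varepsilon/50\leq\delta/16$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sumsets}]
We have $\|h_A\|_2=\alpha^{-1/2}\leq2^L$. Apply Theorem~\ref{thm:general} with $\mu$ uniform on $A$, with $f=h_A$, and with $K_1=K_2=L$. This gives a Bohr set $B$ of the stated rank and radius such that $\|P-\tau_bP\|_1\leq\varepsilon$ for all $b\in B$, where $P=h_A*h_A$ is a probability density supported on $2A$.

Consequently, if $x$ is drawn from $P$, then for each $b\in B$ we have $x+b\in2A$ with probability at least $1-\varepsilon$. This probability is positive, so $B\subseteq2A-2A$. Averaging over $b$ and fixing a suitable $x\in 2A$ gives $|2A\cap(x+B)|\geq(1-\varepsilon)|B|$.

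The size of $B$ follows from the standard bound $|B(\Lambda,\rho)|\geq(\rho/2\pi)^{|\Lambda|}|G|$ for $0<\rho\leq1$; see~\cite[Lemma 4.20]{TV06}. In $\bF_2^n$, characters take the values $\pm1$, so $B$ is the common kernel of $\Lambda$.
\end{proof}

\end{document}
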